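\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\spanOp}{span}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[A Short Proof of the Elizalde--Woods Theorem]{A Short Proof of the
Elizalde--Woods Theorem on Primitive Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elizalde and Woods proved that $m<d$ random points of $\Z^d$, drawn from
boxes of side $n$ at polynomial distance from the origin, form a
primitive set with probability tending to
$1/[\zeta(d)\zeta(d-1)\cdots\zeta(d-m+1)]$. We give a short elementary
proof. Its error analysis is a union bound for two linear functions of
two matrix entries, and it allows the boxes to lie at distance
$e^{o(n)}$ from the origin.
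\end{abstract}

\maketitle

\section{Introduction}

Two integers picked from a long interval $[1,n]$ are coprime with
probability close to $1/\zeta(2)$, where $\zeta$ is the Riemann zeta
function. For $d\ge 2$ integers the limiting probability is $1/\zeta(d)$
\cite{Nym}.

Elizalde and Woods \cite{EW} extended this from one point of $\Z^d$ to
several. A set $S=\{s_1,\ldots,s_m\}\subset\Z^d$ is \emph{primitive} when
its members form a $\Z$-basis of $\Z^d\cap\spanOp_\R(S)$. We prove their
theorem in the following form.

\begin{theorem}\label{thm:main}
Fix integers $1\le m<d$. For each $n\ge 1$, let integers $b_{n,k,i}$ be
given for $1\le k\le m$ and $1\le i\le d$. Let the $s_{ki}$ be
independent, with $s_{ki}$ uniform on the integers in
$[b_{n,k,i},\,b_{n,k,i}+n)$. Put $s_k=(s_{k1},\ldots,s_{kd})$,
$S=\{s_1,\ldots,s_m\}$, and $M=n+\max_{k,i}\abs{b_{n,k,i}}$.

If $\log M=o(n)$, and in particular if the $b_{n,k,i}$ grow at most
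polynomially in $n$, then
\[
\lim_{n\to\infty}\Prob(S\text{ is primitive})
=\frac{1}{\zeta(d)\zeta(d-1)\cdots\zeta(d-m+1)}.
\]
\end{theorem}

The polynomial case is \cite[Theorem 1]{EW}. As observed there, the
growth condition cannot be dropped altogether. For $m=1$ and $d=2$, the
result goes back to Erd\H{o}s \cite{Erd}, who allowed slightly more
distant boxes.

The proof in \cite{EW} is an induction on $m$ based on Hermite normal
forms and M\"obius inversion. Its error analysis needs bounds on
unimodular transformations, the divisor bound, triangulations, and Ball's
theorem on sections of cubes. For boxes centered at the origin, Maze,
Rosenthal and Wagner \cite{MRW} instead worked one prime at a time.
Micheli and Weger \cite{MW} pointed out that their treatment of the large
primes wrongly assumes upper density to be countably subadditive, and
repaired it by invoking Ekedahl's sieve \cite{Eke}. That sieve carries
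the whole difficulty (see \cite[Lemma 5.1]{Poo} for a proof by induction,
resultants and dimension theory), and the form used in \cite{MW} does not
cover distant boxes.

We keep the prime-by-prime outline of \cite{MRW} and bound the large
primes directly, using two known observations. First, a nonzero integer
of moderate size has few prime factors; this also drives \cite{Poo}.
Second, an invertible block of a matrix determines the remaining entries
of a dependent row. Eberly, Giesbrecht and Villard \cite[Section 6]{EGV},
followed by Chen, Feng, Liu and Wu \cite{CFLW}, use such arguments to
bound related probabilities, adding one vector at a time and treating
primes below and above $n$ separately. The simplification here is to fix
the position of the block \emph{before} summing over primes, and to leave
only two entries random. One sum then covers all primes beyond a fixed
cutoff, and no induction is needed.

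Section 2 reduces the theorem to a bound for these primes, and Section 3
proves that bound. Apart from basic linear algebra, we use only the
Chinese Remainder Theorem and Euler's product
$1/\zeta(t)=\prod_p(1-p^{-t})$ for $t>1$.

\section{Outline of the proof}

Let $A$ be the $m\times d$ matrix $(s_{ki})$. Call a prime $p$
\emph{bad} if the rows of $A$ are linearly dependent modulo $p$. If two
rows coincide, we count $S$ as not primitive; this has probability at
most $\binom m2 n^{-d}$, so the convention does not affect the limit.
The two lemmas of this section are standard (compare \cite{MRW}).

\begin{lemma}\label{lem:local}
The set $S$ is primitive if and only if no prime is bad.
\end{lemma}

\begin{proof}
If $p$ is bad, then $\sum_k(c_k/p)s_k\in\Z^d$ for some integers $c_k$ not
all divisible by $p$, so $S$ is not primitive.

If no prime is bad, then some $m\times m$ minor of $A$ is odd, so the
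$s_k$ are linearly independent over $\R$. By Cramer's rule, any
$v\in\Z^d\cap\spanOp_\R(S)$ is a rational combination of them, say
$qv=\sum_kc_ks_k$ with $q\ge1$ and $\gcd(q,c_1,\ldots,c_m)=1$. A prime
factor of $q$ would be bad, so $q=1$.
\end{proof}

\begin{lemma}\label{lem:small}
For each fixed integer $z\ge 2$,
\[
\lim_{n\to\infty}\Prob(\text{no prime $p\le z$ is bad})
=P_z:=\prod_{j=0}^{m-1}\prod_{p\le z}\bigl(1-p^{-(d-j)}\bigr).
\]
\end{lemma}

\begin{proof}
The event depends only on $A$ modulo $q=\prod_{p\le z}p$. Each entry lies
in a given class modulo $q$ with probability within $1/n$ of $1/q$, so
the distribution of $A$ modulo $q$ tends to the uniform one. Under the
uniform distribution, the reductions modulo the primes $p\le z$ are
uniform and independent, by the Chinese Remainder Theorem. Modulo $p$, a
uniform row avoids the span of $j$ linearly independent earlier rows with
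probability $1-p^j/p^d$. Multiplying over $j$ and $p$ gives $P_z$.
\end{proof}

In Section 3 we find a constant $K=K(m,d)$ such that, for every $z$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\Prob(\text{some prime $p>z$ is bad})\le\frac{2K}{z}.
\end{equation}
Together with Lemmas \ref{lem:local} and \ref{lem:small}, this places
every limit point of the sequence $\Prob(S\text{ is primitive})$ in the
interval $[P_z-2K/z,\,P_z]$. As $z\to\infty$, both endpoints tend to
$1/[\zeta(d)\cdots\zeta(d-m+1)]$ by Euler's product, and Theorem
\ref{thm:main} follows.

\section{Error Estimates}

It remains to prove \eqref{eq:tail}. We begin with two linear functions
in place of a matrix.

\begin{lemma}\label{lem:linear}
Let $x$ and $y$ be independent, each uniform on some set of $n$
consecutive integers. Let $\alpha,\beta,\gamma\in\Z$ and $H\ge1$, with
$\abs{\alpha x+\beta}\le H$ for all $n$ values of $x$. For any integer
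$z\ge 2$, the probability that some prime $p>z$ satisfies
\begin{equation}\label{eq:detect}
p\nmid\alpha,\qquad p\mid\alpha x+\beta,\qquad p\mid\alpha y+\gamma
\end{equation}
is at most $2/z+(1+2\log_2H)/n$.
\end{lemma}

\begin{proof}
We may assume $\alpha\ne0$, since otherwise \eqref{eq:detect} never
holds. Then $\alpha x+\beta=0$ with probability at most $1/n$. Outside
this event, any prime satisfying \eqref{eq:detect} divides the product
$N$ of all the nonzero values that $\alpha x+\beta$ can take. The integer
$N$ is not random, and $1\le\abs N\le H^n$, so it has at most $n\log_2H$
prime factors.

For a given $p$, condition \eqref{eq:detect} confines each of $x$ and $y$
to one residue class modulo $p$, so it has probability at most
$(1/p+1/n)^2\le 2/p^2+2/n^2$. The probability in the lemma is therefore
at most
\[
\frac1n+\sum_{p\mid N,\ p>z}\Bigl(\frac{2}{p^2}+\frac{2}{n^2}\Bigr)
\le\frac1n+\frac2z+\frac{2\log_2H}{n}.\qedhere
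\]
\end{proof}

Every bad prime gives rise to an instance of \eqref{eq:detect} inside
$A$, and this yields the bound we need.

\begin{lemma}\label{lem:large}
There is a constant $K=K(m,d)$ such that, for all integers $n\ge1$ and
$z\ge2$,
\[
\Prob(\text{some prime $p>z$ is bad})
\le K\Bigl(\frac2z+\frac{1+2\log_2(m!\,M^m)}{n}\Bigr).
\]
\end{lemma}

\begin{proof}
A \emph{frame} is a choice of $r$ row indices and $r$ column indices, for
some $0\le r<m$, together with one further row index and two further
column indices. Let $K$ be the number of frames. Listing the further
indices last, a frame selects from $A$ a submatrix
\[
\begin{pmatrix}B&u&v\\ w&x&y\end{pmatrix},
\]
where $B$ is $r\times r$ and $x,y$ are single entries. Put
$\alpha=\det B$, with $\alpha=1$ if $r=0$. Expansion along the last row
gives
\begin{equation}\label{eq:minors}
\det\begin{pmatrix}B&u\\ w&x\end{pmatrix}=\alpha x+\beta,
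\qquad
\det\begin{pmatrix}B&v\\ w&y\end{pmatrix}=\alpha y+\gamma,
\end{equation}
where the integers $\alpha,\beta,\gamma$ involve neither $x$ nor $y$.

Each bad prime $p$ satisfies \eqref{eq:detect} for some frame. Indeed,
let $r$ be the rank of $A$ modulo $p$, and choose an $r\times r$
submatrix $B$ with $p\nmid\det B$. Since $r\le m-1\le d-2$, there are a
row and two columns left with which to complete a frame. The minors
\eqref{eq:minors} have order $r+1$, so $p$ divides both.

Now fix any one of the $K$ frames, and condition on all entries of $A$
other than its $x$ and $y$. Then $\alpha,\beta,\gamma$ are constants,
while $x$ and $y$ remain independent and uniform. For every value of $x$,
the number $\alpha x+\beta$ is a determinant of order at most $m$ with
entries bounded by $M$ in absolute value. Hence Lemma \ref{lem:linear}
applies with $H=m!\,M^m$. Averaging its bound over the conditioned
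entries and summing over the $K$ frames proves the lemma.
\end{proof}

Since $\log M=o(n)$, letting $n\to\infty$ in Lemma \ref{lem:large} gives
\eqref{eq:tail}, and Theorem \ref{thm:main} is proved.

\end{document}
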